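\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,cite}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Y}{{\mathbb Y}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dtau}{\,\mathrm{d}\tau}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp well-posedness for a model for atmospheric flows]{Uniqueness of weak solutions and sharp well-posedness for an asymptotic model for atmospheric flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

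\begin{abstract}
We prove that the Constantin--Johnson model for nonlinear waves in the troposphere is globally well-posed in $L_2$. Every weak solution in the energy class satisfies the energy equality, is uniquely determined by its data, and depends continuously on them. No smallness, additional regularity, or energy inequality is assumed. The proof rests on a maximum principle for a corrected difference of stream functions. We also show that, among the Sobolev spaces of order $s\in[0,2]$, the problem is well-posed exactly for $s=0$ and for $s\geq1/2$. For $0<s<1/2$, the solution with a generic initial datum is unbounded in $H^s$ near $t=0$.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{Sec:1}

Let $\0\coloneqq\R\times(0,1)$, with points $z=(x,y)$, and fix $\mu>0$ and $\alpha,\beta\in\R$. We study the equations
\begin{subequations}\label{PB0}
\begin{equation}
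\left.
\begin{aligned}
u_t+uu_x+vu_y&=\mu\Delta u+\alpha u+\beta v+K,\\
u_x+v_y&=0
\end{aligned}
\right\}\quad\text{in $\0$, $t>0$,}
\end{equation}
together with the conditions
\begin{equation}
u=0\ \text{ on $\p\0$},\qquad v=0\ \text{ on $\{y=0\}$},\qquad u(0)=u_0.
\end{equation}
\end{subequations}
Constantin and Johnson \cite{CJ22} obtained these equations as a description of the morning glory clouds. The pair $(u,v)$ is the velocity in a vertical plane, and $K$ is a given thermal forcing. If we set
\[
Tf(x,y)\coloneqq\int_0^yf(x,y')\,\mathrm dy',\qquad B(u,w)\coloneqq uw_x-w_yTu_x,
\]
then $v=-Tu_x$, and \eqref{PB0} becomes
\begin{equation}\label{PB}
u_t-\mu\Delta u+B(u,u)=\alpha u-\beta Tu_x+K,\qquad u|_{\p\0}=0,\qquad u(0)=u_0.
\end{equation}

Matioc and Roberti \cite{MR23} proved two theorems for \eqref{PB}: local well-posedness for data in $H^s_D(\0)$ with $s\in(1,2)$, and the existence of global weak solutions for data in $L_2(\0)$. The local theory was revisited in \cite{MRW}. Alonso-Or\'an and Granero-Belinch\'on \cite{AG} considered global solutions for $H^1$-data that are small in $L_\infty$, and Li, Ma, and Wang \cite{LMW} obtained global strong solutions for arbitrary $H^1$-data. A variant with a pressure and an impermeable upper boundary is treated in \cite{HR}. To our knowledge, the uniqueness of the weak solutions from \cite{MR23} has remained open.

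The closest result on uniqueness concerns the two-dimensional primitive equations. Li, Liu, Titi, and Wang \cite{LLTW} recently proved that their Leray--Hopf solutions are unique in a periodic channel with impermeable, stress-free walls. They estimate the difference of two solutions in a vertical Sobolev norm of order $-1/2$, using cosine series and a logarithmic Gronwall inequality. That computation depends on the boundary conditions. In \eqref{PB0} the walls are no-slip for $u$, and fluid crosses $\{y=1\}$ with a velocity of which the energy controls only the $L_2$-norm. We therefore follow a different route.

\subsection{Main results}
Throughout, $J\coloneqq(0,t_*)$ is a bounded interval, and $L_pL_q$ stands for $L_p(J;L_q)$. For a function $f$ on $\0$ we write
\[
|f|_p(x)\coloneqq\|f(x,\cdot)\|_{L_p(0,1)},\qquad \|f\|_{q,p}\coloneqq\big\||f|_p\big\|_{L_q(\R)}.
\]
A \emph{weak solution} to \eqref{PB} on $J$ is a function
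\[
u\in\X\coloneqq L_\infty(J;L_2(\0))\cap L_2(J;H^1_0(\0))
\]
such that, for all $\phi\in{\rm C}_0^\infty([0,t_*)\times\0)$,
\[
\int_J\int_\0\Big[-u\phi_t+\mu\nabla u\cdot\nabla\phi+\big(B(u,u)-\alpha u+\beta Tu_x-K\big)\phi\Big]\dz\dtau=\int_\0u_0\phi(0)\dz.
\]
Up to an integration by parts, this is the notion used in \cite{MR23}, with the Dirichlet condition made explicit and without the energy inequality. We measure differences of forces by
\[
[K]_J\coloneqq\|K\|_{L_1L_2}+\sup_{t\in\ov J}\int_0^t(t-\tau)^{-1/4}\|K(\tau)\|_{2,1}\dtau.
\]
Note that $[K]_J\leq Ct_*^{1/4}\|K\|_{L_2L_2}$ if $t_*\leq1$.

\begin{thm}[Global well-posedness in $L_2$]\label{MT1}
Let $t_*>0$ be arbitrary, $u_0\in L_2(\0)$, and $K\in L_1(J;L_2(\0))$. Then \eqref{PB} has exactly one weak solution $u$ on $J$. Moreover:
\begin{itemize}
\item[(i)] $u\in{\rm C}(\ov J;L_2(\0))\cap L_2(J;L_\infty(\0))$, and for all $t\in\ov J$
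\begin{equation}\label{EE}
\frac12\|u(t)\|_2^2+\mu\int_0^t\|\nabla u\|_2^2\dtau=\frac12\|u_0\|_2^2+\int_0^t\int_\0(\alpha u-\beta Tu_x+K)u\dz\dtau;
\end{equation}
\item[(ii)] the map $(u_0,K)\mapsto u$ is continuous from $L_2(\0)\times L_1L_2$ to ${\rm C}(\ov J;L_2(\0))\cap L_2(J;H^1_0(\0))$;
\item[(iii)] if $u_1,u_2$ are weak solutions with forces $K_1,K_2$ and
\begin{equation}\label{M}
t_*+\|u_i(0)\|_2+\|K_i\|_{L_1L_2}\leq M,\qquad i=1,2,
\end{equation}
then $w\coloneqq u_1-u_2$ satisfies, with $C=C(M,\mu,\alpha,\beta)$,
\begin{equation}\label{Stab}
\begin{aligned}
&\sup_{t\in\ov J}\big(\|w(t)\|_2+\|Tw(t)\|_\infty\big)+\|\nabla w\|_{L_2L_2}\\
&\hspace{3cm}\leq C\big(\|w(0)\|_2+\|Tw(0)\|_\infty+[K_1-K_2]_J\big).
\end{aligned}
\end{equation}
\end{itemize}
\end{thm}

The obstacle to uniqueness is the term $\p_yu_2\,Tw_x$ in the equation for $w$. The usual anisotropic estimate of this term requires $\p_yu_2\in L_4L_2$, which the energy does not provide. We use instead that it is part of the Jacobian of $Tw$ and $u_2$. As in the work of Wente \cite{We69}, a Jacobian can be written as a divergence, and it then suffices to bound $Tw$ in $L_\infty$. We obtain this bound by comparison with a function of $(t,x)$ alone, on which the vertical velocity has no effect. The wall shear $w_y|_{y=0}$, which enters the equation for $Tw$ and is not controlled, is first removed by a boundary layer corrector.

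Next we determine which Sobolev spaces are preserved by the flow. Here we assume, as in \cite{MR23}, that
\begin{equation}\label{K2}
K\in L_2(0,t;L_2(\0))\qquad\text{for all $t>0$}.
\end{equation}
For $s\in[0,2]$, let $H^s_D(\0)$ be the domain of $(-\Delta)^{s/2}$, where $\Delta$ is the Dirichlet Laplacian. This space equals $H^s(\0)$ for $s<1/2$, the Lions--Magenes space $H^{1/2}_{00}(\0)$ for $s=1/2$, and $\{u\in H^s(\0):u|_{\p\0}=0\}$ for $s>1/2$.

\begin{thm}[Regularity]\label{MT2}
Assume \eqref{K2}, and let $u$ be the global weak solution with datum $u_0\in L_2(\0)$.
\begin{itemize}
\item[(i)] We have $u\in L_2(t_0,t_1;H^2_D(\0))\cap H^1(t_0,t_1;L_2(\0))$ whenever $0<t_0<t_1$.
\item[(ii)] If $s\in[1/2,1]$, then $u_0\mapsto u$ is a locally Lipschitz map from $H^s_D(\0)$ to ${\rm C}(\ov J;H^s_D(\0))$, for every $t_*>0$.
\item[(iii)] If $K:[0,\infty)\to L_2(\0)$ is locally H\"older continuous, then {\rm(ii)} holds for all $s\in[1/2,2]$, and for every $u_0\in L_2(\0)$
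\[
u\in{\rm C}((0,\infty);H^2_D(\0))\cap{\rm C}^1((0,\infty);L_2(\0)).
\]
In particular, the classical solutions of \cite[Theorem 1.1]{MR23} are global.
\end{itemize}
\end{thm}

The local part of Theorem~\ref{MT2} is a routine argument of Fujita--Kato type \cite{FK64}. The global $H^1$-bound is due to \cite{LMW}. It is proved there in a periodic channel with a Neumann condition at $y=0$, and the present setting is covered by a remark, so we include a proof, which uses a different argument.

The gap between $s=0$ and $s=1/2$ cannot be closed.

\begin{thm}[Sharpness]\label{MT3}
Assume \eqref{K2}.
\begin{itemize}
\item[(i)] For every $t_*>0$, the map $u_0\mapsto u\in{\rm C}(\ov J;L_2(\0))$ fails to be uniformly continuous on each ball of $L_2(\0)$.
\item[(ii)] If $s\in(0,1/2)$, then the data $u_0\in H^s_D(\0)$ for which
\[
\limsup_{t\to0}\|u(t)\|_{H^s}=\infty
\]
form a dense $G_\delta$-subset of $H^s_D(\0)$.
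\end{itemize}
\end{thm}

Thus, for $s\in[0,2]$ and H\"older continuous $K$, the problem \eqref{PB} is well-posed in $H^s_D(\0)$ if and only if $s=0$ or $s\geq1/2$, and it is then globally well-posed. We do not consider $s<0$, where the data lie outside the energy class. Part (i) also shows that the term $\|Tw(0)\|_\infty$ cannot be dropped from \eqref{Stab}.

Section~\ref{Sec:2} contains estimates for a linear problem. The three theorems are proved in Sections~\ref{Sec:3}, \ref{Sec:4}, and~\ref{Sec:5}, respectively.

\section{A linear problem with rough drift}\label{Sec:2}

\subsection{Preliminaries}
We set $\langle f\rangle\coloneqq\int_0^1f\,\mathrm dy$. We shall often use the inequalities
\begin{equation}\label{elem}
|Tf(x,y)|\leq y^{1/2}|f|_2(x),\qquad|Tf|_\infty\leq|f|_1,\qquad\|f\|_{\infty,2}^2\leq2\|f\|_2\|f_x\|_2,
\end{equation}
and, for functions on $\R$, the heat kernel bounds
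\begin{equation}\label{heat}
\|\p_x^je^{\mu t\p_x^2}f\|_\infty\leq Ct^{-j/2-1/(2p)}\|f\|_p,\qquad j=0,1.
\end{equation}
For $w\in\X$ we define
\begin{align*}
N(w)&\coloneqq\sup_{t\in\ov J}\Big(\int_0^t(t-\tau)^{-1/2}\|w(\tau)\|_{\infty,2}^2\dtau\Big)^{1/2},\\
\|w\|_\Y&\coloneqq\|w\|_{L_\infty L_2}+\|\nabla w\|_{L_2L_2}+N(w).
\end{align*}
By \eqref{elem}, $\|w(\cdot)\|_{\infty,2}\in L_4(J)$. This just fails to bound $N(w)$, and we shall need an equation for $w$ to do so.

\subsection{The linear estimates}
Let $q\in L_2(J;H^1_0(\0))$. The field $b\coloneqq(q,-Tq_x)$ is divergence free and belongs to $L_2(J\times\0)$. Given $w_0\in L_2(\0)$, $F\in L_1L_2$, and $g=(g_1,g_2)\in L_2L_2$, we consider
\begin{equation}\label{Lin}
w_t+b\cdot\nabla w-\mu\Delta w=F+\dv g,\qquad w(0)=w_0.
\end{equation}
Weak solutions $w\in\X$ are defined as for \eqref{PB}, and we always take their weakly continuous representatives. Part (i) of the next lemma is a renormalization argument in the spirit of \cite{DL89,LL08}, and part (ii) relies on Nash's method \cite{Na58}.

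\begin{lemma}\label{L:lin}
Let $w\in\X$ be a weak solution to \eqref{Lin}, and set $D\coloneqq\|w_0\|_2+\|F\|_{L_1L_2}+\|g\|_{L_2L_2}$. The following hold with constants that depend only on $\mu$.
\begin{itemize}
\item[(i)] $w\in{\rm C}(\ov J;L_2(\0))$, and for all $t\in\ov J$
\[
\frac12\|w(t)\|_2^2+\mu\int_0^t\|\nabla w\|_2^2\dtau=\frac12\|w_0\|_2^2+\int_0^t\int_\0(Fw-g\cdot\nabla w)\dz\dtau.
\]
\item[(ii)] If $g=0$, then $\|w\|_{L_2L_\infty}\leq CD$, and for $2\leq p<\infty$
\[
\|w(t)\|_p\leq\|w_0\|_p+C\int_0^t(t-\tau)^{1/p-1/2}\|F(\tau)\|_2\dtau.
\]
\item[(iii)] If $q\in L_2L_\infty$, then $\|w\|_\Y\leq C(1+\|q\|_{L_2L_\infty})D$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $b\cdot\nabla w\in L_1(J\times\0)$. Extend $w$, $w_0$, $F-b\cdot\nabla w$, and $g_1$ as odd, and $g_2$ as even, $2$-periodic functions of $y$. Smooth test functions that vanish on $\p\0$ are admissible in \eqref{Lin}, as one sees by cutting them off near $\p\0$. Hence the extension of $w$ solves the heat equation with the extended right-hand side. Let $w^\e$ be its mollification in $z$ by a radial kernel.

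Take $S\in{\rm C}^2(\R)$ with $S(0)=S'(0)=0$ and with $S',S''$ bounded. Let $\varphi=\varphi(t,x)$ be either identically $1$, or smooth with compact support in $x$. We multiply the equation for $w^\e$ by $S'(w^\e)\varphi$ and let $\e\to0$. This is possible because $S'(w^\e)\to S'(w)$ in $L_2(J;H^1)$, the functions $S'(w^\e)$ are bounded in $L_\infty L_2\cap L_\infty L_\infty$, and $w^\e(t)\to w(t)$ in $L_2$ for each $t$. Since $S(w)\in L_2(J;H^1_0)$ and $\dv b=0$, we obtain
\begin{equation}\label{ren}
\begin{aligned}
\int_\0S(w)\varphi\dz\,\Big|_0^t=\int_0^t\int_\0\Big[&S(w)(\varphi_t+q\varphi_x)+FS'(w)\varphi\\
&-(\mu\nabla w+g)\cdot\nabla(S'(w)\varphi)\Big]\dz\dtau.
\end{aligned}
\end{equation}
Now take a sequence of such functions with $0\leq S''\leq1$ and $S''\to1$ pointwise. As $\X\subset L_4L_4$, dominated convergence gives \eqref{ren} for $S(w)=w^2/2$. The choice $\varphi=1$ yields the energy equality. Thus $\|w(\cdot)\|_2$ is continuous, and weak continuity implies strong continuity. We also get
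\begin{equation}\label{en}
\|w\|_{L_\infty L_2}+\|\nabla w\|_{L_2L_2}\leq CD.
\end{equation}
In particular, \eqref{Lin} has at most one weak solution.

(ii) Choose $q_n\in{\rm C}_0^\infty(J\times\0)$ with $q_n\to q$ in $L_2(J;H^1_0)$. The corresponding drifts $b_n$ are bounded, divergence free, and converge to $b$ in $L_2L_2$. Let $U_n(t,\tau)$ be the evolution operator of $\p_t+b_n\cdot\nabla-\mu\Delta$ with Dirichlet conditions. It is a contraction in $L_p(\0)$ for $1\leq p\leq\infty$. The energy equality and Nash's inequality $\|f\|_2^2\leq C\|f\|_1\|\nabla f\|_2$ give $\|U_n(t,\tau)\|_{L_1\to L_2}\leq C(t-\tau)^{-1/2}$. The same holds for the adjoint. Composition and interpolation yield, uniformly in $n$,
\[
\|U_n(t,\tau)\|_{L_1\to L_\infty}\leq C(t-\tau)^{-1},\qquad\|U_n(t,\tau)\|_{L_2\to L_p}\leq C(t-\tau)^{1/p-1/2}.
\]
The sublinear map that sends $f$ to the function $\|U_n(\cdot,\tau)f\|_\infty$ on $(\tau,t_*)$ is therefore of weak type $(1,1)$ and of type $(\infty,\infty)$. By the Marcinkiewicz theorem, it is bounded from $L_2(\0)$ to $L_2(\tau,t_*)$.

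Duhamel's formula now proves both estimates for the solution $w_n$ with drift $b_n$. By \eqref{en} and uniqueness, $w_n\rightharpoonup w$ in $L_2(J;H^1_0)$, and the equation then gives $w_n(t)\rightharpoonup w(t)$ in $L_2(\0)$ for each $t$. The estimates pass to the limit.

(iii) By \eqref{ren}, the function $\rho\coloneqq\langle w^2\rangle\in{\rm C}(\ov J;L_1(\R))$ solves $\rho_t-\mu\rho_{xx}=h+k_x$, where
\[
h\coloneqq2\langle Fw-g\cdot\nabla w-\mu|\nabla w|^2\rangle,\qquad k\coloneqq\langle2g_1w-qw^2\rangle.
\]
We have $|k|\leq\rho^{1/2}\kappa$ with $\kappa\coloneqq2|g_1|_2+|qw|_2$, and \eqref{en} shows that
\[
\|h\|_{L_1L_1}\leq CD^2,\qquad\|\kappa\|_{L_2L_2}\leq C(1+\|q\|_{L_2L_\infty})D.
\]
Let $r(t)\coloneqq\|\rho(t)\|_\infty=\|w(t)\|_{\infty,2}^2$. Duhamel's formula and \eqref{heat} give
\[
r(t)\leq C\Big(t^{-1/2}D^2+\int_0^t(t-\tau)^{-1/2}\|h\|_1\dtau+\int_0^t(t-\tau)^{-3/4}r^{1/2}\|\kappa\|_2\dtau\Big).
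\]
Convolving with $t^{-1/2}$, we find that $I(t)\coloneqq\int_0^t(t-\tau)^{-1/2}r\dtau$ satisfies
\[
I(t)\leq CD^2+C\int_0^t(t-\tau)^{-1/4}r^{1/2}\|\kappa\|_2\dtau\leq CD^2+CI(t)^{1/2}\|\kappa\|_{L_2L_2}.
\]
Since $r\in L_2(J)$, the quantity $I(t)$ is finite for almost all $t$. For these $t$ we conclude that $I(t)\leq C(D^2+\|\kappa\|_{L_2L_2}^2)$. Fatou's lemma extends this bound to all $t\in\ov J$.
\end{proof}

\begin{lemma}\label{L:apr}
Every weak solution to \eqref{PB} has the properties in Theorem~\ref{MT1}~{\rm(i)}. If its data satisfy \eqref{M}, then
\[
\|u\|_\Y+\|u\|_{L_2L_\infty}\leq C(M,\mu,\alpha,\beta).
\]
\end{lemma}

\begin{proof}
The function $u$ solves \eqref{Lin} with $q=u$, $g=0$, and $F=\alpha u-\beta Tu_x+K$. Lemma~\ref{L:lin}~(i) gives the continuity and \eqref{EE}. Since $\|Tu_x\|_2\leq\|u_x\|_2$, Gronwall's lemma bounds $u$ in $\X$, and hence $F$ in $L_1L_2$. We then apply parts (ii) and (iii) of Lemma~\ref{L:lin}, in this order.
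\end{proof}

\section{Uniqueness and stability of weak solutions}\label{Sec:3}

\subsection{A comparison principle}
The point of the following estimate is that it does not depend on the vertical drift $c$.

\begin{lemma}\label{L:comp}
Let $\Psi\in{\rm C}([0,t];L_2(\0))\cap L_2(0,t;H^1(\0))$ satisfy $\Psi_y\in L_2(0,t;L_\infty(\0))$ and $|\Psi(0)|_\infty\in L_2(\R)\cap L_\infty(\R)$. Assume that $\Psi$ is a weak solution to $\Psi_\tau-\mu\Delta\Psi=G$ with homogeneous Neumann conditions, where
\[
|G|\leq a(\tau)|\Psi_x|+c(\tau,x)|\Psi_y|+f(\tau,x)
\]
for nonnegative functions $a\in L_2(0,t)$, $c\in L_2((0,t)\times\R)$, and $f\in L_1(0,t;L_2(\R))$. Then
\[
\|\Psi(t)\|_\infty\leq\|\Psi(0)\|_\infty+C\int_0^t(t-\tau)^{-1/4}\|f(\tau)\|_2\dtau,
\]
where $C$ depends only on $\mu$ and on a bound for $\|a\|_{L_2(0,t)}$.
\end{lemma}

\begin{proof}
By the energy estimate and a contraction argument, the problem
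\[
m_\tau-\mu m_{xx}=a|m_x|+f,\qquad m(0)=|\Psi(0)|_\infty
\]
has a unique solution $m\in{\rm C}([0,t];L_2(\R))\cap L_2(0,t;H^1(\R))$, which depends continuously on $f\in L_1L_2$. Let $m_n$ be the solution with $f$ replaced by $f+f_n$, where $f_n\coloneqq(c-n)_+\|\Psi_y\|_\infty$. By dominated convergence, $f_n\to0$ in $L_1L_2$. Hence $m_n\to m$ in ${\rm C}([0,t];L_2(\R))$.

As $m_n$ does not depend on $y$, each of the functions $Z\coloneqq\pm\Psi-m_n$ satisfies the Neumann condition, $Z(0)\leq0$, and
\[
Z_\tau-\mu\Delta Z\leq a|Z_x|+n|Z_y|.
\]
Testing with $Z_+$ and applying Gronwall's lemma gives $Z\leq0$. Therefore $|\Psi|\leq m$.

Finally, $m$ solves the linear equation $m_\tau-\mu m_{xx}=em_x+f$ with $e\coloneqq a\operatorname{sgn}m_x$. Its evolution operator $V$ does not increase the $L_\infty$-norm. We test the homogeneous equation for $\psi\coloneqq V(\cdot,\tau)\psi_0$ with $\psi$ and with $-(\cdot-\tau)\psi_{xx}$. Since $|e|\leq a$, this gives
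\[
\|\psi(t)\|_2+(t-\tau)^{1/2}\|\psi_x(t)\|_2\leq C\|\psi_0\|_2.
\]
Thus $\|V(t,\tau)\|_{L_2\to L_\infty}\leq C(t-\tau)^{-1/4}$, and Duhamel's formula proves the claim.
\end{proof}

\subsection{The difference of the stream functions}
In the rest of this section, $C$ depends only on $M,\mu,\alpha,\beta$.

\begin{prop}\label{P:W}
Let $u_1,u_2$ be weak solutions that satisfy \eqref{M}, and set $w\coloneqq u_1-u_2$ and $W\coloneqq Tw$. Then
\[
\sup_{t\in\ov J}\|W(t)\|_\infty\leq2\|W(0)\|_\infty+C\big(\|w\|_\Y+[K_1-K_2]_J\big).
\]
\end{prop}

\begin{proof}
We may assume that the right-hand side is finite. Since $B(u,u)=(u^2)_x-(uTu_x)_y$, we have
\begin{equation}\label{wdiv}
w_\tau-\mu\Delta w=R+Q_y,
\end{equation}
where
\[
Q\coloneqq wT\p_xu_1+u_2W_x,\qquad R\coloneqq-((u_1+u_2)w)_x+\alpha w-\beta W_x+K_1-K_2.
\]
By Lemma~\ref{L:apr}, $Q$ and $R$ belong to $L_1L_2$. Hence \eqref{wdiv} holds in $L_1(J;H^{-1}(\0))$.

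Fix $t\in(0,t_*]$. For $0\leq\tau<t$ we define the corrector
\[
\theta(\tau,y)\coloneqq(1-y)E(\tau,y),\qquad E(\tau,y)\coloneqq\operatorname{erfc}\Big(\frac{y}{\sqrt{4\mu(t-\tau)}}\Big).
\]
It decreases from $1$ at $y=0$ to $0$ at $y=1$, and $\theta_\tau+\mu\theta_{yy}=-2\mu E_y$. By scaling,
\begin{equation}\label{theta}
|\theta|_2\leq C(t-\tau)^{1/4},\qquad|y^{1/2}\theta_y|_2\leq C,\qquad|E_y|_2\leq C(t-\tau)^{-1/4}.
\end{equation}
We set
\[
\Psi\coloneqq W-\langle\theta w\rangle=W+\langle\theta_yW\rangle.
\]
Then $\Psi\in{\rm C}([0,t];L_2)\cap L_2(0,t;H^1)$, with $\Psi(t)=W(t)$. Moreover, $\Psi_y=w\in L_2L_\infty$ and $|\Psi(0)|_\infty\leq2|W(0)|_\infty\leq2|w(0)|_2$.

Given $\eta\in H^1(\0)$, the function
\[
\phi\coloneqq\int_y^1\eta\,\mathrm dy'-\theta\langle\eta\rangle
\]
belongs to $H^1_0(\0)$ for each $\tau<t$, and $\phi_y=-\eta-\theta_y\langle\eta\rangle$. Fubini's theorem and an integration by parts, in which we use $w|_{\p\0}=0$, give
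\[
\int_\0w\phi\dz=\int_\0\Psi\eta\dz,\qquad\int_\0\nabla w\cdot\nabla\phi\dz=\int_\0\big(\nabla\Psi\cdot\nabla\eta+\langle\theta_{yy}w\rangle\eta\big)\dz.
\]
Testing \eqref{wdiv} with $\phi$ therefore shows that $\Psi$ solves the Neumann problem $\Psi_\tau-\mu\Delta\Psi=G$ on $(0,t)$, with
\[
G=Q+\langle\theta_yQ\rangle+TR-\langle\theta R\rangle+2\mu\langle E_yw\rangle.
\]

Let $a\coloneqq\|u_2\|_\infty$ and $c\coloneqq|\p_xu_1|_2$. We have $Q=\Psi_yT\p_xu_1+u_2\Psi_x+u_2\langle\theta w_x\rangle$, so \eqref{elem} and \eqref{theta} imply
\[
|Q|\leq c|\Psi_y|+a|\Psi_x|+Ca(t-\tau)^{1/4}|w_x|_2.
\]
The first inequality in \eqref{elem} also gives
\[
|\langle\theta_yQ\rangle|\leq|y^{1/2}\theta_y|_2\big(|w|_2|\p_xu_1|_2+|u_2|_2|w_x|_2\big).
\]
Finally, $|TR-\langle\theta R\rangle|\leq2|R|_1$. Thus Lemma~\ref{L:comp} applies with
\begin{align*}
f\coloneqq C\Big[&\sum_{i=1}^2\big(|\p_xu_i|_2|w|_2+|u_i|_2|w_x|_2\big)+\big(1+a(t-\tau)^{1/4}\big)|w_x|_2\\
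&+(t-\tau)^{-1/4}|w|_2+|K_1-K_2|_1\Big].
\end{align*}
In each product of the sum we estimate the differentiated factor in $L_2(\R)$ and the other in $L_\infty(\R)$. The Cauchy--Schwarz inequality in time then yields
\begin{align*}
\int_0^t(t-\tau)^{-1/4}\|f\|_2\dtau\leq C\Big[&\sum_{i=1}^2\big(\|\nabla u_i\|_{L_2L_2}N(w)+N(u_i)\|\nabla w\|_{L_2L_2}\big)\\
&+(1+\|u_2\|_{L_2L_\infty})\|\nabla w\|_{L_2L_2}\\
&+\|w\|_{L_\infty L_2}+[K_1-K_2]_J\Big].
\end{align*}
The claim now follows from Lemma~\ref{L:apr}.
\end{proof}

\subsection{The proof of Theorem~\ref{MT1}}
Part (i) is contained in Lemma~\ref{L:apr}.

\emph{Stability and uniqueness.} Denote the expression in parentheses on the right of \eqref{Stab} by $d$, and assume that $d<\infty$. By Lemma~\ref{L:apr}, $\|w\|_\Y$ is finite, so $W=Tw$ is bounded by Proposition~\ref{P:W}. With $b\coloneqq(u_1,-T\p_xu_1)$ we have
\[
w_t+b\cdot\nabla w-\mu\Delta w=(W_x\p_yu_2-W_y\p_xu_2)+\alpha w-\beta W_x+K_1-K_2.
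\]
The term in parentheses equals $\dv g$, where $g\coloneqq W(\p_yu_2,-\p_xu_2)\in L_2L_2$. Lemma~\ref{L:lin}~(iii) and Proposition~\ref{P:W} give
\begin{align*}
\|w\|_\Y&\leq C\big(d+\|\nabla u_2\|_{L_2L_2}\|W\|_{L_\infty L_\infty}+t_*^{1/2}\|w\|_\Y\big)\\
&\leq Cd+C\big(\|\nabla u_2\|_{L_2L_2}+t_*^{1/2}\big)\|w\|_\Y.
\end{align*}
If $\|\nabla u_2\|_{L_2L_2}+t_*^{1/2}\leq1/(2C)$, we absorb the last term, and \eqref{Stab} follows from Proposition~\ref{P:W}.

By Lemma~\ref{L:apr}, the same estimates hold on every subinterval of $J$, with a common constant. Moreover, $J$ can be divided into subintervals on which the smallness condition holds, and their number is bounded in terms of $M,\mu,\alpha,\beta$. Applying the estimate on each of them in turn proves (iii). For equal data we have $d=0$, and uniqueness follows.

\emph{Existence and continuous dependence.} Let $u_{0,n}\to u_0$ in $L_2(\0)$ and $K_n\to K$ in $L_1L_2$, and let $u_n$ be corresponding weak solutions. They are bounded in $\X$. By the equation, the functions $t\mapsto\int_\0u_n(t)\xi\dz$ are equicontinuous for each $\xi\in{\rm C}_0^\infty(\0)$. A subsequence therefore converges to some $u\in\X$ weakly in $L_2(\0)$, uniformly in $t$, and weakly in $L_2(J;H^1_0)$. By Rellich's theorem, it also converges strongly in $L_2$ on bounded subsets of $J\times\0$. This suffices to pass to the limit in $u_n^2$ and $u_nT\p_xu_n$. Hence $u$ is a weak solution with data $(u_0,K)$.

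For $K\in L_2L_2$, a weak solution exists by \cite[Theorem 1.2]{MR23}; it inherits the Dirichlet condition from the Galerkin approximations used there. By density and the preceding paragraph, a weak solution exists for all $K\in L_1L_2$. By uniqueness, the whole sequence $(u_n)$ converges in the above sense.

To obtain strong convergence, we use the constant $\gamma\coloneqq1+\alpha+\beta^2/(2\mu)$ from \cite{MR23}. The quadratic form
\[
\mathfrak q(u)\coloneqq\mu\|\nabla u\|_2^2+(\gamma-\alpha)\|u\|_2^2+\beta\int_\0uTu_x\dz
\]
is equivalent to $\|u\|_{H^1}^2$. Let $t_n\to t$ in $\ov J$. By \eqref{EE},
\[
\frac{e^{-2\gamma t_n}}2\|u_n(t_n)\|_2^2+\int_0^{t_n}e^{-2\gamma\tau}\mathfrak q(u_n)\dtau=\frac12\|u_{0,n}\|_2^2+\int_0^{t_n}\!\!\int_\0e^{-2\gamma\tau}K_nu_n\dz\dtau.
\]
The right-hand side converges to the corresponding expression for $u$, which satisfies the same identity. Both terms on the left are weakly lower semicontinuous, so each of them converges. Thus $u_n(t_n)\to u(t)$ in $L_2(\0)$, which means that $u_n\to u$ in ${\rm C}(\ov J;L_2)$. The choice $t_n=t_*$ gives convergence in $L_2(J;H^1_0)$. This proves (ii). \qed

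\section{Regularity of weak solutions}\label{Sec:4}

In this section we assume \eqref{K2}.

\subsection{The local theory}
Minkowski's inequality and the embedding $H^{1/4}(\R)\hookrightarrow L_4(\R)$ give $\|f\|_{4,2}\leq C\|f\|_{H^{1/4}}$. Therefore
\begin{equation}\label{B}
\|B(u,w)\|_2\leq\|u\|_\infty\|w_x\|_2+\|u_x\|_{4,2}\|w_y\|_{4,2}\leq C\|u\|_{H^{5/4}}\|w\|_{H^{5/4}}.
\end{equation}
For $s\in[1/2,1]$ and an interval $I$ we set
\[
\E_s(I)\coloneqq{\rm C}(\ov I;H^s_D)\cap L_2(I;H^{s+1}_D),\qquad\Z_s(I)\coloneqq L_{8/(5-4s)}(I;H^{5/4}_D).
\]
By interpolation, $\E_s(I)\hookrightarrow\Z_s(I)\cap L_{2/s}(I;H^{2s}_D)$, uniformly in $I$.

\begin{lemma}\label{L:loc}
Let $s\in[1/2,1]$ and $u_0\in H^s_D(\0)$. Then the weak solution belongs to $\E_s((0,t_0))$ for some $t_0>0$. For $s=1$, the time $t_0$ depends only on bounds for $\|u_0\|_{H^1}$ and $\|K\|_{L_2(0,1;L_2)}$.
\end{lemma}

\begin{proof}
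Let $p\coloneqq2/(2-s)\leq2$ and $I=(0,t_0)$. Testing the Dirichlet problem $w_t-\mu\Delta w=F$ with $(-\Delta)^sw$ gives
\begin{equation}\label{l1}
\|w\|_{\E_s(I)}\leq C\big(\|w(0)\|_{H^s_D}+\|F\|_{L_p(I;L_2)}\big).
\end{equation}
By \eqref{B} and H\"older's inequality,
\begin{equation}\label{l2}
\begin{aligned}
\|B(u,w)\|_{L_p(I;L_2)}&\leq C|I|^{(2s-1)/4}\|u\|_{\Z_s(I)}\|w\|_{\Z_s(I)},\\
\|\alpha u-\beta Tu_x\|_{L_p(I;L_2)}&\leq C|I|^{3/8}\|u\|_{\Z_s(I)}.
\end{aligned}
\end{equation}
The solution of the heat equation with data $(u_0,K)$ tends to zero in $\Z_s(I)$ as $t_0\to0$. The contraction principle in a small ball of $\Z_s(I)$ therefore yields a solution in $\E_s(I)$. By Theorem~\ref{MT1}, it is the weak solution. For $s=1$, the factor $|I|^{1/4}$ allows us to use a ball whose radius is determined by the stated bounds.
\end{proof}

\subsection{A global bound in $H^1$}

\begin{lemma}\label{L:H1}
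Let $u$ be the weak solution with datum $u_0\in H^1_0(\0)$. If $u\in\E_1((0,t))$ for all $t<t_*$, then $\sup_{t<t_*}\|\nabla u(t)\|_2<\infty$.
\end{lemma}

\begin{proof}
Here the constants may depend on $u_0$, $K$, and $t_*$. Let $v=-Tu_x$ and $F\coloneqq\alpha u+\beta v+K\in L_2L_2$. By \eqref{B}, $u_t\in L_2(0,t;L_2)$ for $t<t_*$, which justifies the computations below.

\emph{Step 1.} By Lemma~\ref{L:lin}~(ii), $u\in L_\infty L_p$ for $2\leq p<\infty$. The function $\rho\coloneqq\langle u^4\rangle$ satisfies
\[
\rho_t-\mu\rho_{xx}\leq-\langle u^5\rangle_x+4\langle Fu^3\rangle,\qquad\|\rho(0)\|_\infty\leq4\|u_0\|_6^3\|\p_xu_0\|_2.
\]
Hence \eqref{heat} gives
\[
\|\rho(t)\|_\infty\leq C+C\int_0^t\big[(t-\tau)^{-3/4}\|u\|_{10}^5+(t-\tau)^{-1/3}\|F\|_2\|u\|_{18}^3\big]\dtau\leq C.
\]
Thus
\begin{equation}\label{u4}
\|u(t)\|_{\infty,2}\leq\|u(t)\|_{\infty,4}\leq C,\qquad t<t_*.
\end{equation}

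\emph{Step 2.} Let $\chi\coloneqq1-y$, and test the equation with $-(\chi^2u_y)_y$. We have $(uu_x+vu_y)_y=uu_{xy}+vu_{yy}$, and $\chi v$ vanishes on $\p\0$. The nonlinear term therefore contributes
\[
\int_\0\chi vu_y^2\dz=\int_\0\Big(uvu_y-\frac12\chi u^2u_{xy}-\chi uvu_{yy}\Big)\dz.
\]
By \eqref{u4}, $\|uv\|_2\leq\|u\|_{\infty,2}\|u_x\|_2\leq C\|u_x\|_2$. Young's inequality now gives
\[
\ddt\|\chi u_y\|_2^2+\mu\|\chi\nabla u_y\|_2^2\leq C\big(\|\nabla u\|_2^2+\|u\|_4^4+\|F\|_2^2\big).
\]
The right-hand side is integrable on $J$. By \eqref{elem}, it follows that $\|\chi u_y\|_{\infty,2}\in L_2(J)$.

\emph{Step 3.} Given $\delta\in(0,1)$, choose a smooth function $\zeta:[0,1]\to[0,1]$ that vanishes on $[0,1-\delta]$ and equals $1$ near $y=1$. Then
\[
\|v((1-\zeta)u)_y\|_2\leq C_\delta\|u_x\|_2\big(1+\|\chi u_y\|_{\infty,2}\big).
\]
Integration by parts in $x$ and in $y$, respectively, shows that
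\[
\|u_x\|_{4,2}^2\leq3\|u\|_{\infty,2}\|u_{xx}\|_2,\qquad\|(\zeta u)_y\|_{4,2}^2\leq\|\zeta u\|_{\infty,2}\|(\zeta u)_{yy}\|_2.
\]
By \eqref{u4}, $\|\zeta u\|_{\infty,2}\leq C\delta^{1/4}$. Consequently, with $C$ independent of $\delta$,
\[
\|v(\zeta u)_y\|_2^2\leq\|u_x\|_{4,2}^2\|(\zeta u)_y\|_{4,2}^2\leq C\delta^{1/4}\|\Delta u\|_2\big(\|\Delta u\|_2+C_\delta\|\nabla u\|_2\big).
\]
We test the equation with $-\Delta u$ and fix $\delta$ small enough to obtain
\[
\ddt\|\nabla u\|_2^2\leq C\big(1+\|u\|_\infty^2+\|\chi u_y\|_{\infty,2}^2\big)\|\nabla u\|_2^2+C\|F\|_2^2.
\]
The coefficient is integrable by Lemma~\ref{L:apr} and Step~2, so Gronwall's lemma completes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{MT2}}
By Lemmas~\ref{L:loc} and~\ref{L:H1}, a solution with datum in $H^1_0(\0)$ belongs to $\E_1(J)$ for every $t_*$. Any weak solution satisfies $u(t_0)\in H^1_0(\0)$ for almost all $t_0$. Restarting at such times and using uniqueness and \eqref{B}, we obtain (i).

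Let $s\in[1/2,1]$. By Lemma~\ref{L:loc} and (i), all solutions with data in $H^s_D(\0)$ belong to $\E_s(J)$. If $u,\wt u$ are two of them and $I\subset J$ is an interval, then \eqref{l1} and \eqref{l2} give, for $w\coloneqq\wt u-u$,
\[
\|w\|_{\E_s(I)}\leq C\|w(\inf I)\|_{H^s_D}+C\big(|I|^{3/8}+\|u\|_{\Z_s(I)}+\|\wt u\|_{\Z_s(I)}\big)\|w\|_{\E_s(I)}.
\]
Fix $u$, and divide $J$ into finitely many intervals on which $|I|^{3/8}+\|u\|_{\Z_s(I)}$ is small. A continuity argument on each interval shows that $\|\wt u\|_{\Z_s(I)}$ is small as well, provided that $\wt u(0)$ is close to $u(0)$. The same inequality, applied to any two such solutions, shows that the solution map into $\E_s(J)$ is locally Lipschitz. This proves (ii).

For (iii), let $s\in(1,2]$, and write the equation as $u_t-\mu\Delta u=F(u)$. Since $\|e^{\mu t\Delta}\|_{L_2\to H^\sigma_D}\leq Ct^{-\sigma/2}$, the Duhamel integral maps
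\begin{itemize}
\item $L_4L_2$ into ${\rm C}(\ov J;H^\sigma_D)\cap{\rm C}^{\sigma/2}(\ov J;L_2)$ for $\sigma<3/2$;
\item $L_\infty L_2$ into ${\rm C}(\ov J;H^\sigma_D)\cap{\rm C}^{\sigma/2}(\ov J;L_2)\cap{\rm C}^{1/8}(\ov J;H^{5/4}_D)$ for $\sigma<2$.
\end{itemize}
By the case $s=1$ and \eqref{B}, the map $u_0\mapsto F(u)\in L_4L_2$ is locally Lipschitz. This settles the case $s<3/2$. For $s\geq3/2$, it follows from this case and \eqref{B} that $u_0\mapsto F(u)\in L_\infty L_2$ is locally Lipschitz, which settles $s<2$.

For $s=2$, we deduce that $u_0\mapsto F(u)\in{\rm C}^\nu(\ov J;L_2)$ is locally Lipschitz for some $\nu>0$. For the heat equation, data in $H^2_D\times{\rm C}^\nu(\ov J;L_2)$ are mapped boundedly into ${\rm C}(\ov J;H^2_D)\cap{\rm C}^1(\ov J;L_2)$; see \cite[Theorem 4.3.1]{Lu95}. This settles $s=2$. It also shows that every weak solution is classical for $t>0$, because $u(t_0)\in H^2_D(\0)$ for almost all $t_0$.

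Finally, for $s\in(1,2)$ the two mapping properties give $u\in{\rm C}^{s/2}(\ov J;L_2)$. Hence $u$ belongs to the solution class of \cite[Theorem 1.1]{MR23} on $[0,\infty)$. \qed

\section{Ill-posedness below $H^{1/2}$}\label{Sec:5}

A narrow column of fluid near the ground is small in $H^s$ for $s<1/2$, yet it induces a strong vertical jet above it. We use this jet to shear a small bump. Shear flows are a classical source of loss of regularity; see, for instance, \cite{BT10} for the Euler equations.

\subsection{An approximate solution}
Assume \eqref{K2}, and fix $s\in[0,1/2)$ and $\kappa\in(0,1/2-s)$. Let $\ov u\in{\rm C}_0^\infty(\0)$, $\Theta\in{\rm C}_0^\infty(\R^2)$, and $f\in{\rm C}_0^\infty(\R)$. Choose $\omega\in{\rm C}_0^\infty((0,1/2))$ with integral $1$. For small $\e>0$ we set
\[
\lambda\coloneqq\e^{-\kappa},\qquad t_\e\coloneqq\e^2/\lambda,\qquad z_0\coloneqq(0,3/4),\qquad(X,Y)\coloneqq(z-z_0)/\e.
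\]
Let $u^\e$ be the weak solution with datum
\[
u_0^\e\coloneqq\ov u+\lambda f(X)\omega(y)+\e^{s-1}\Theta(X,Y).
\]
The second term is $O(\lambda\e^{1/2-s})=o(1)$ in $H^s(\0)$. Hence
\begin{equation}\label{data}
\limsup_{\e\to0}\|u_0^\e-\ov u\|_{H^s}\leq C_s\|\Theta\|_{H^s(\R^2)},
\end{equation}
where $C_s$ does not depend on $f$.

\begin{prop}\label{P:shear}
Let $\Theta_f(X,Y)\coloneqq\Theta(X,Y+f'(X))$, and extend functions on $\0$ by zero. Then, as $\e\to0$,
\[
\e^{1-s}\big(u^\e(t_\e)-\ov u\big)(z_0+\e\,\cdot)\to\Theta_f\qquad\text{in $L_2(\R^2)$}.
\]
\end{prop}

\begin{proof}
For $0\leq t\leq t_\e$ we define
\[
P(t,x)\coloneqq\lambda\big(e^{\mu t\e^{-2}\p_X^2}f\big)(X),\qquad H(t,X)\coloneqq\lambda\int_0^{t/\e^2}\big(e^{\mu\tau\p_X^2}f'\big)(X)\dtau,
\]
and
\[
p\coloneqq P\omega,\qquad q\coloneqq\e^{s-1}\Theta(X,Y+H),\qquad\wt u\coloneqq\ov u+p+q.
\]
The function $H$ and its $X$-derivatives are bounded uniformly in $\e$, and $H(t_\e)\to f'$ uniformly. In particular, $q$ is supported in a disc of radius $C\e$ about $z_0$. On this disc $p=0$ and $Tp=P$, while $Tq=0$ for $y\leq1/2$. Since $P_t=\mu P_{xx}$ and $\e H_t=P_x$, we get
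\[
p_t-\mu p_{xx}=0,\qquad q_t+B(p,q)=0,\qquad B(q,p)=0.
\]
Thus $\wt u$ solves \eqref{PB} with datum $u_0^\e$ and force $\wt K=\wt K_1+\wt K_2$, where
\begin{align*}
\wt K_1&\coloneqq-\mu\Delta\ov u-\mu P\omega''+B(\ov u+p,\ov u+p)-\alpha(\ov u+p)+\beta T\wt u_x-\ov u_yTq_x,\\
\wt K_2&\coloneqq-\mu\Delta q-\alpha q+B(\ov u+q,q)+q\ov u_x.
\end{align*}

We have $\|P\|_\infty\leq C\lambda$ and $\|P\|_2+\|P_x\|_2\leq C\lambda\e^{-1/2}$. The function $Tq_x$ is bounded by $C\e^{s-1}$ and vanishes for $|x|\geq C\e$. Hence $\|\wt K_1\|_2\leq C\lambda^2\e^{-1/2}$. The function $\wt K_2$ is bounded by $C\e^{s-3}$ and supported in the disc, so
\[
\|\wt K_2\|_2\leq C\e^{s-2},\qquad\|\wt K_2\|_{2,1}\leq C\e^{s-3/2}.
\]
Altogether,
\begin{align*}
[\wt K-K]_{(0,t_\e)}&\leq C\big(t_\e^{3/4}\lambda^2\e^{-1/2}+t_\e\e^{s-2}+t_\e^{3/4}\e^{s-3/2}+t_\e^{1/4}\big)\\
&\leq C\big(\lambda^2\e+\lambda^{-3/4}\e^s+\e^{1/2}\big)=o(\e^s).
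\end{align*}
The condition \eqref{M} holds for $u^\e$ and $\wt u$ on $(0,t_\e)$ with $M$ independent of $\e$. Therefore \eqref{Stab} yields $\|u^\e(t_\e)-\wt u(t_\e)\|_2=o(\e^s)$. Since also $\|p\|_2\leq C\lambda\e^{1/2}=o(\e^s)$, we obtain
\[
\|u^\e(t_\e)-\ov u-q(t_\e)\|_2=o(\e^s).
\]
The claim follows by rescaling.
\end{proof}

\subsection{The proof of Theorem~\ref{MT3}}
(i) Let $s=0$. Choose $\ov u$ in the interior of the given ball, $\Theta\neq0$ small, and $f$ such that $\Theta_f\neq\Theta$. We compare the data $u_0^\e$ built from $f$ with those built from the zero function in place of $f$. For small $\e$, both lie in the ball by \eqref{data}, and their distance tends to zero. By Proposition~\ref{P:shear}, the distance between the two solutions at time $t_\e$ tends to $\|\Theta_f-\Theta\|_2>0$. As $t_\e\to0$, this proves (i).

(ii) Let $s\in(0,1/2)$. The Slobodeckij seminorm of order $s$ is invariant under the rescaling in Proposition~\ref{P:shear}, and the rescaled strips exhaust $\R^2$. Fatou's lemma therefore gives
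\begin{equation}\label{low}
\liminf_{\e\to0}\|u^\e(t_\e)-\ov u\|_{H^s}\geq c_s\|\Theta_f\|_{\dot H^s(\R^2)}
\end{equation}
with $c_s>0$. Fix $\Theta\neq0$, and choose $f$ equal to $\sigma X^2/2$ on an interval that contains the projection of the support of $\Theta$ to the $X$-axis. Then $\Theta_f(X,Y)=\Theta(X,Y+\sigma X)$, and
\[
\|\Theta_f\|_{\dot H^s}^2=\int_{\R^2}\big((\xi+\sigma\eta)^2+\eta^2\big)^s|\widehat\Theta(\xi,\eta)|^2\,\mathrm d\xi\,\mathrm d\eta\to\infty\qquad\text{as $\sigma\to\infty$}.
\]

For $n\geq1$, consider the set
\[
\mathcal O_n\coloneqq\Big\{u_0\in H^s(\0):\sup_{0<t\leq1/n}\|u(t)\|_{H^s}>n\Big\}.
\]
It is open, by Theorem~\ref{MT1}~(ii) and the lower semicontinuity of the $H^s$-norm on $L_2(\0)$. In \eqref{data} and \eqref{low}, take first $\Theta$ small, then $\sigma$ large, and then $\e$ small. This shows that every $\ov u\in{\rm C}_0^\infty(\0)$ lies in the closure of $\mathcal O_n$. Since $s<1/2$, these functions are dense in $H^s(\0)$, so $\mathcal O_n$ is dense.

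By Baire's theorem, $\bigcap_n\mathcal O_n$ is a dense $G_\delta$-set. It consists exactly of the data for which $\limsup_{t\to0}\|u(t)\|_{H^s}=\infty$. \qed

\end{document}
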